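\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\qqed}{\qed\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\zw}[2]{\medskip\noindent\textbf{A.#1 #2.}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Isometries with Twisted Monomial Relations]{On the $K$-Theory of $C^*$-Algebras Generated by Isometries with Twisted Monomial Relations}
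\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80 (Primary); 46L05, 19K35, 46L08 (Secondary)}
\keywords{universal $C^*$-algebra, commuting isometries, semigroup $C^*$-algebra, product system, $\gamma$-element, property (T)}

\begin{abstract}
Weber proved that the universal $C^*$-algebra of two isometries commuting up to a scalar is not exact and has $K$-groups $\Z$ and $0$. We show that the corresponding algebra on any number of isometries is $KK$-equivalent to $\C$. More generally, let $P$ be a countable left cancellative monoid with a homomorphism to an a-T-menable group which sends only units to the identity. Then the twisted $C^*$-algebra of all isometric representations of $P$ is $KK$-equivalent to the twisted $C^*$-algebra of the unit group. The analogous statement holds for the universal Toeplitz algebra of every separable product system over $P$.

For an arbitrary countable left cancellative monoid, we show that this conclusion is equivalent to one identity in $K$-homology, which we relate to Kasparov's $\gamma$-element. The identity can fail: there is a finitely generated submonoid of a group, without nontrivial units, whose $K_0$-group has infinite rank. We also determine the cancellative commutative monoids whose universal algebras are exact.
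\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The relations $s_is_j=e^{2\pi i\theta_{ij}}s_js_i$, imposed on unitaries $s_1,\dots,s_n$, define a noncommutative torus. Imposed on isometries, they define a far larger $C^*$-algebra $\cT_\Theta$, because they no longer say how to move $s_i^*$ past $s_j$. For $n=2$ this is the \emph{free twist} studied by Weber (\cite{We13}). He proved that it is not exact and that its $K$-groups are $K_0=\Z$ and $K_1=0$, answering a question of Murphy (\cite{M94}). His proof uses the model of Berger, Coburn and Lebow (\cite{BCL78}), which encodes a pair of isometries by one unitary and one projection. For $n\geq3$ there is no equally simple description, and to our knowledge the $K$-groups have not been computed, even for three commuting isometries.

The algebra $\cT_\Theta$ is the case $P=\N_0^n$ of Murphy's algebra $C^*(P,\sigma)$, which is universal for all isometric representations of a monoid $P$ twisted by a cocycle $\sigma$. This in turn is a special case of Fowler's Toeplitz algebra $\cT_X$ of a product system $X$ over $P$. In this article we extend both of Weber's theorems, using no model for the representations.

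The \textbf{first main result} concerns exactness. For cancellative commutative $P$, the algebra $C^*(P,\sigma)$ is exact if and only if it is nuclear, if and only if every principal ideal of $P$ is incomparable with at most one other (Theorem \ref{ThmExact}).

The \textbf{second main result}, which is the principal one, concerns $K$-theory. Let $P$ be left cancellative with unit group $U$. Assume that some homomorphism from $P$ to an a-T-menable group sends only units to the identity. Then
\begin{equation}\label{EqMain}
C^*(U,\sigma)\longrightarrow C^*(P,\sigma)\quad\text{is a $KK$-equivalence,}
\end{equation}
and likewise for all product systems over $P$ (Theorem \ref{ThmMain}). This covers all cancellative commutative monoids, all submonoids of amenable groups and all Artin monoids. In particular, $\cT_\Theta$ is $KK$-equivalent to $\C$ for all $n$ and $\Theta$. So is every nonzero universal $C^*$-algebra of countably many isometries subject to length-preserving twisted monomial relations.

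It is natural to ask whether \eqref{EqMain} holds for every left cancellative monoid. The \textbf{third main result} is that it does not, together with an identification of the obstruction. We define a class $\gamma_P\in KK(C^*(P),\C)$ and show that \eqref{EqMain} holds for all twists if and only if $\gamma_P$ is the class of the trivial representation (Theorem \ref{ThmCrit}). If $U$ is trivial and $P$ lies in a group with a $\gamma$-element, then $\gamma_P$ is the restriction of that element (Theorem \ref{ThmGamma}). If a Kazhdan group is the group of left fractions of a proper submonoid $P$, then \eqref{EqMain} always fails for $\sigma=1$ (Theorem \ref{ThmT}). There is a finitely generated such $P$ with trivial unit group for which $K_0(C^*(P))$ has infinite rank.

\medskip
Section \ref{SectDef} contains the definitions and a discussion of earlier work. Exactness is treated in section \ref{SectExact}. In section \ref{SectComp} we reduce the $K$-theory problem to the class $\gamma_P$, which is computed in section \ref{SectGamma}. The $K$-groups follow in section \ref{SectK}, and the counterexample is given in section \ref{SectT}. The results we quote on $KK$-theory and on groups are stated in an appendix.

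\section{Twisted isometric representations of monoids}\label{SectDef}

\noindent
Throughout, $P$ is a countable left cancellative monoid with identity $1$ and unit group $U$. All groups are countable and discrete unless they are Lie groups, and tensor products of $C^*$-algebras are minimal.

If $pq=1$, then $pqp=p$ and hence $qp=1$. Consequently,
\begin{equation}\label{EqUnits}
pq\in U\quad\Longrightarrow\quad p\in U\text{ and }q\in U .
\end{equation}
Each $p\in P$ acts injectively on the set $P/U$ of cosets $rU$. This gives isometries $\lambda_p$ on $\ell^2(P/U)$ with $\lambda_p\delta_{rU}=\delta_{prU}$.

\begin{defn}[\cite{M94}]
Let $\sigma:P\times P\to\T$ be a normalized cocycle, i.e.\ $\sigma(p,q)\sigma(pq,r)=\sigma(p,qr)\sigma(q,r)$ and $\sigma(1,p)=\sigma(p,1)=1$. Then $C^*(P,\sigma)$ is the universal unital $C^*$-algebra generated by isometries $v_p$, $p\in P$, with $v_pv_q=\sigma(p,q)v_{pq}$. For $\sigma=1$ we write $C^*(P)$, and $\eps:C^*(P)\to\C$ is the character $v_p\mapsto1$.
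\end{defn}

No relation is imposed on the range projections. In particular, $C^*(P)$ is in general much larger than the full semigroup $C^*$-algebras of Nica and Li.

For real numbers $\Theta=(\theta_{ij})_{1\le i<j\le m+n}$, let $\cT^{m,n}_\Theta$ be the universal $C^*$-algebra generated by unitaries $s_1,\dots,s_m$ and isometries $s_{m+1},\dots,s_{m+n}$ with $s_is_j=e^{2\pi i\theta_{ij}}s_js_i$ for $i<j$. The correspondence $v_p\leftrightarrow s_{m+n}^{p_{m+n}}\cdots s_1^{p_1}$ shows that
\begin{equation}\label{EqTheta}
\cT_\Theta^{m,n}=C^*(\Z^m\times\N_0^n,\sigma_\Theta),\qquad \sigma_\Theta(p,q)=\exp\Big(2\pi i\sum_{k<l}\theta_{kl}p_kq_l\Big).
\end{equation}
Weber's free twist is $\cT^{0,2}_\Theta$.

\begin{defn}[\cite{F02}]
A \emph{product system} $X$ over $P$ consists of a separable $C^*$-algebra $A=X_1$, separable $A$-$A$-correspondences $X_p$, and an associative multiplication $X_p\times X_q\to X_{pq}$. The multiplication extends the module actions and induces isomorphisms $X_p\otimes_AX_q\cong X_{pq}$ for all $p,q$. In particular, the left actions are nondegenerate.

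A \emph{representation} of $X$ in a $C^*$-algebra is a map $t$ which is linear on each $X_p$, is a $^*$-homomorphism on $A$, and satisfies
\[t(x)t(y)=t(xy),\qquad t(x)^*t(x')=t(\langle x,x'\rangle)\qquad(x,x'\in X_p,\ y\in X_q).\]
The \emph{Toeplitz algebra} $\cT_X$ is generated by the universal representation. We write $X^\times$ for the restriction of $X$ to $U$, and $\iota:\cT_{X^\times}\to\cT_X$ for the canonical homomorphism.
\end{defn}

If $U$ is trivial, then $\cT_{X^\times}=A$. If $X_p=\C$ with multiplication twisted by $\sigma$, then $\iota$ is the map in \eqref{EqMain}.

\medskip
We close this section with an account of related work. Murphy (\cite{M96}) analyzed $C^*(\N_0^2)$, and J\o rgensen, Proskurin and Samo\u\i lenko (\cite{JPS05}) showed that $\cT_\Theta^{0,2}$ is not nuclear. Weber's results (\cite{We13}) were described above. Bhatt and Saurabh (\cite{BS23}) introduced the algebras $\cT^{m,n}_\Theta$ under the name $B_\Theta^{m,n}$ and proved $K$-stability results for them. They also computed the $K$-groups of the quotients in which $s_i^*s_j=e^{-2\pi i\theta_{ij}}s_js_i^*$. For recent work on concrete pairs, see Ghosh and Sau (\cite{GS26}).

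For a single correspondence, that is for $P=\N_0$, Pimsner (\cite{P97}) proved that $A\to\cT_X$ is a $KK$-equivalence, extending Cuntz's argument for the Toeplitz algebra (\cite{C84}). Fletcher (\cite{Fl17}) iterated this to treat the Nica covariant quotient of $\cT_X$ for compactly aligned systems over $\N_0^k$. Our inverse for $\iota$ is modelled on Pimsner's Fock module. The proof that it is an inverse uses an analogue of Schanuel's lemma from homological algebra.

Cuntz, Echterhoff and Li (\cite{CEL15}) and Li (\cite{Li22}) computed the $K$-theory of large classes of \emph{reduced} semigroup $C^*$-algebras. For example, Li obtains the reduced analogue of \eqref{EqMain} in $K$-theory for right LCM submonoids of groups satisfying the Baum--Connes conjecture with coefficients. From these papers we take the idea of passing to a crossed product by the ambient group and reducing to proper actions. The projections which generate the coefficient algebra do not commute in our setting, so their computations do not apply. Finally, the use of Kazhdan projections (\cite{AW81}) as an obstruction in $K$-theory is well known for groups, where it goes back to Connes.

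\section{Nuclearity and exactness}\label{SectExact}

\noindent
In this section $P$ is commutative. We order $P/U$ by divisibility and write $G$ for the group of fractions of $P$. Nuclearity is classical when the order is total (cf.\ \cite{M87}). We show that there is very little room beyond this case.

\begin{thm}\label{ThmExact}
For every cocycle $\sigma$, the following are equivalent.
\begin{itemize}
\item[(i)] $C^*(P,\sigma)$ is nuclear.
\item[(ii)] $C^*(P,\sigma)$ is exact.
\item[(iii)] Every element of $P/U$ is incomparable with at most one other element.
\end{itemize}
\end{thm}

\Proof Clearly (i) implies (ii). Put $e_p=v_pv_p^*$. This projection depends only on $pU$, and $e_p\geq e_q$ if $p\mid q$.

(ii)$\Rightarrow$(iii). Suppose that $y_0\in P$ is incomparable with both $y_1$ and $y_2$, where $y_1U\neq y_2U$. We may assume $y_2\nmid y_1$. Choose projections $f_0$ and $f_1\le f_2$ on a Hilbert space $H$ which, together with $1$, generate a copy of $\C^2*_\C\C^3=C^*(\Z_2*\Z_3)$. This algebra contains $C^*(\mathbb F_2)$, so it is not exact (\cite{Wa76}).

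Put $g=y_0y_1y_2$, which divides none of the $y_i$. For $h\in P$, let $H_h=H$ if $g\mid h$. Otherwise let $H_h$ be the closed span of those $f_iH$ for which $y_i\mid h$. Then $H_h\subseteq H_{ph}$ and $H_{y_i}=f_iH$. The formula
\[V_p(\xi\otimes\delta_h)=\sigma(p,h)\,\xi\otimes\delta_{ph}\]
defines a representation of $C^*(P,\sigma)$ on $\bigoplus_hH_h\otimes\delta_h$. Each $V_pV_p^*$ preserves all summands. For $p_i=gy_i^{-1}\in P$, the projection $V_{p_i}V_{p_i}^*$ acts as $f_i$ on the summand $H_g=H$. Thus $C^*(1,e_{p_0},e_{p_1},e_{p_2})$ has a non-exact quotient. Exactness passes to subalgebras and quotients (\cite{BO08}), so (ii) fails.

(iii)$\Rightarrow$(i). Let $D_0=C^*(e_p\mid p\in P)$. By (iii), $P/U$ is partitioned into sets with at most two elements such that elements of different sets are comparable. So $D_0$ is generated by mutually commuting quotients of the nuclear algebra $C^*(\Z_2*\Z_2)$. Hence $D_0$ is nuclear.

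We have $v_pD_0v_p^*\subseteq D_0$, since $v_pe_qv_p^*=e_{pq}$. Moreover, $v_qv_r^*$ is a scalar multiple of $v_r^*e_{qr}v_q$. So for $x,y\in D_0$, up to a scalar,
\[(v_p^*xv_q)(v_r^*yv_s)=v_{pr}^*\,(v_rxv_r^*)\,e_{qr}\,(v_qyv_q^*)\,v_{qs}.\]
Hence the elements $v_p^*xv_q$ span a dense $^*$-subalgebra of $C^*(P,\sigma)$. The compact group $\widehat G$ acts by $v_p\mapsto\omega(p)v_p$. Averaging shows that the fixed point algebra is the closed span of the algebras $v_p^*D_0v_p\cong e_pD_0e_p$. These are nuclear, and they form a directed family because $v_p^*xv_p=v_{rp}^*(v_rxv_r^*)v_{rp}$. The fixed point algebra is therefore nuclear, and so is $C^*(P,\sigma)$ by \cite[Th.~4.5.2]{BO08}.\qqed

\begin{rem}
If $p$ and $q$ are incomparable, then $pq$ is incomparable with $p^2$ and with $q^2$. So if $G/U$ has no element of order two, (iii) says that $P/U$ is totally ordered. For instance, $C^*(P,\sigma)$ is not exact for any numerical semigroup $P\ne\N_0$. On the other hand, the submonoid $\{0\}\cup(\Z_2\times\{1,2,\dots\})$ of $\Z_2\times\Z$ satisfies (iii) without being totally ordered.
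\end{rem}

\section{The $KK$-class of a compression}\label{SectComp}

\noindent
We return to general $P$. The restriction of a representation of $X$ to a complemented invariant submodule is again a representation. We use this to construct $KK$-classes which depend only on the compression to the complement, and we reduce the problem to a single such class.

\begin{defn}
Let $C$ be a separable $C^*$-algebra. A \emph{cycle} for $X$ over $C$ is a triple $(E,t,j)$ consisting of a countably generated Hilbert $C$-module $E$, a representation $t:X\to\cL(E)$, and an adjointable isometry $j:Q\to E$ from a Hilbert $C$-module $Q$, such that
\begin{itemize}
\item $\ker j^*$ is invariant under all $t(x)$, and
\item $t(a)j$ is compact for all $a\in A$.
\end{itemize}
Its \emph{compression} is the map $x\mapsto j^*t(x)j\in\cL(Q)$.
\end{defn}

By invariance, $t'(x):=t(x)(1-jj^*)$ is again a representation. The difference $t(x)-t'(x)=t(x)jj^*$ is compact, since $X_pA$ spans a dense subspace of $X_p$. So the $^*$-homomorphisms $\pi,\pi':\cT_X\to\cL(E)$ induced by $t,t'$ agree modulo $\K(E)$. As in A.1, we obtain a class
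\[[E,t,j]:=[\pi,\pi']\in KK(\cT_X,C).\]

\begin{lem}\label{LemSchanuel}
Two cycles $(E_0,t_0,j_0)$ and $(E_1,t_1,j_1)$ with the same module $Q$ and the same compression have the same class.
\end{lem}
\Proof Let $k$ be the common compression. Invariance of $\ker j_i^*$ means that $j_i^*t_i(x)=k(x)j_i^*$. Put $t=t_0\oplus t_1$ and consider the isometries
\[J_\phi=(\cos\phi\;j_0,\ \sin\phi\;j_1):Q\to E_0\oplus E_1,\qquad0\le\phi\le\pi/2 .\]
Then $J_\phi^*t(x)=k(x)J_\phi^*$, so $\ker J_\phi^*$ is invariant. Also, $t(a)J_\phi$ is a norm continuous path of compact operators. We thus have a cycle over $C[0,\pi/2]\otimes C$. Its classes at the endpoints are $[\pi_0,\pi_0']+[\pi_1,\pi_1]$ and $[\pi_0,\pi_0]+[\pi_1,\pi_1']$, and $[\pi_i,\pi_i]=0$.\qqed

By \eqref{EqUnits}, the orthogonal complement of $\delta_U$ in $\ell^2(P/U)$ is invariant under all $\lambda_p$. This allows the following definition.

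\begin{defn}
We put $\gamma_P:=[\ell^2(P/U),\lambda,j_U]\in KK(C^*(P),\C)$, where $j_U:\C\to\ell^2(P/U)$ maps $1$ to $\delta_U$.
\end{defn}

The compression of this cycle is the indicator function $1_U$ on $P$. Hence Lemma \ref{LemSchanuel} has the following consequence.

\begin{lem}\label{LemPull}
Let $\varphi:P\to P'$ be a homomorphism of countable left cancellative monoids such that the preimage of the unit group of $P'$ is $U$. Then $\varphi^*\gamma_{P'}=\gamma_P$.\qed
\end{lem}

Write $T=\cT_X$ and $B=\cT_{X^\times}$, with universal representations $t_T$ and $t_B$. The universal property provides a homomorphism
\[\Delta:T\to T\otimes C^*(P),\qquad t_T(x)\mapsto t_T(x)\otimes v_p\quad(x\in X_p).\]

\begin{prop}\label{PropBeta}
There is a class $\beta\in KK(T,B)$ such that
\[[\iota]\otimes_T\beta=1_B\qquad\text{and}\qquad\beta\otimes_B[\iota]=\Delta^*(1_T\otimes\gamma_P).\]
\end{prop}
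\Proof For $p\in P$ put $F_p=X_p\otimes_AB$. If $u\in U$, the map $y\otimes b\mapsto t_B(y)b$ is an isometry $F_u\to B$ of $A$-$B$-correspondences. It is onto, since its range contains $t_B(X_uX_{u^{-1}})B$, whose span is dense in $B$. We therefore have unitaries
\[F_{pu}\to F_p,\qquad xy\otimes b\mapsto x\otimes t_B(y)b\qquad(x\in X_p,\ y\in X_u).\]
They are compatible with composition, and $u$ is determined by $p$ and $pu$. So they identify the modules $F_p$, for $p$ in a coset $c\in P/U$, with a single module $F_c$. In particular $F_U=B$. Put $F=\bigoplus_{c\in P/U}F_c$.

For $x\in X_p$, the creation operators $F_r\to F_{pr}$, $y\otimes b\mapsto xy\otimes b$, are adjointable and respect the identifications. As $c\mapsto pc$ is injective, they add up to an operator $t(x)\in\cL(F)$, and $t$ is a representation of $X$. Let $j:B=F_U\to F$ be the inclusion. Then $\ker j^*$ is invariant by \eqref{EqUnits}, and $t(a)j=j\,t_B(a)$ is compact. We define $\beta=[F,t,j]$. The compression of $x\in X_p$ is left multiplication by $t_B(x)$ if $p\in U$, and it is zero otherwise.

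The class $[\iota]\otimes_T\beta$ is obtained by restricting this cycle to $X^\times$. The restricted cycle has the same compression as $(B,t_B,\id)$, whose class is $1_B$. This proves the first formula.

Since $\iota$ is nondegenerate, $B\otimes_BT=T$, and $\beta\otimes_B[\iota]$ is the class of the cycle $(F\otimes_BT,\,t\otimes1,\,j\otimes1)$ with $Q=T$. On the other hand, $\Delta^*(1_T\otimes\gamma_P)$ is the class of the cycle
\[\big(T\otimes\ell^2(P/U),\ \ X_p\ni x\mapsto t_T(x)\otimes\lambda_p,\ \ 1\otimes j_U\big),\]
again with $Q=T$. In both cycles, $x\in X_p$ compresses to left multiplication by $1_U(p)\,t_T(x)$. Lemma \ref{LemSchanuel} gives the second formula.\qqed

\begin{thm}\label{ThmCrit}
For a countable left cancellative monoid $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma_P=[\eps]$ in $KK(C^*(P),\C)$.
\item[(ii)] $\iota:\cT_{X^\times}\to\cT_X$ is a $KK$-equivalence for every product system $X$ over $P$.
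\item[(iii)] $C^*(U)\to C^*(P)$ is a $KK$-equivalence.
\end{itemize}
\end{thm}
\Proof If (i) holds, then $\beta\otimes_B[\iota]=[(\id\otimes\eps)\circ\Delta]=1_T$, so $\beta$ is inverse to $[\iota]$. This gives (ii), of which (iii) is a special case. If (iii) holds, then $\beta$ must be the inverse of $[\iota]$ for the trivial product system. Since $(\eps\otimes\id)\circ\Delta=\id$ on $C^*(P)$, we obtain
\[[\eps]=\beta\otimes_B[\iota]\otimes_T[\eps]=\Delta^*([\eps]\otimes\gamma_P)=\gamma_P.\]
This is (i).\qqed

\section{The class $\gamma_P$ and the $\gamma$-element of a group}\label{SectGamma}

\noindent
We now compute $\gamma_P$. If $P$ has a length function, an explicit homotopy is enough, and this already covers $\cT_\Theta^{m,n}$. For submonoids of groups we construct a homotopy parametrized by a proper $G$-space.

\begin{prop}\label{PropLength}
If there is a homomorphism $\ell:P\to\N_0$ with $\ell^{-1}(0)=U$, then $\gamma_P=[\eps]$.
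\end{prop}
\Proof For $0\le r\le1$, define an isometry $S_r$ on $\ell^2(\N_0)$ by
\[S_r\delta_0=r\delta_0+\sqrt{1-r^2}\,\delta_1,\qquad S_r\delta_k=\delta_{k+1}\quad(k\ge1).\]
The path $S_r$ is norm continuous and leaves $\delta_0^\perp$ invariant. So the representations $p\mapsto S_r^{\ell(p)}$, with the inclusion of $\C\delta_0$, form a homotopy of cycles. The compression is $1_U$ at $r=0$ and the constant function $1$ at $r=1$. By Lemma \ref{LemSchanuel}, the classes at the endpoints are $\gamma_P$ and $[\eps]$.\qqed

For the rest of this section, let $P$ be a submonoid of a group $G$, so that $U=P\cap P^{-1}$. The set $Y=G/U$ has a $G$-invariant partial order, given by $gU\le hU$ if $g^{-1}h\in P$. Let $D$ be the universal unital $C^*$-algebra generated by projections $e_y$, $y\in Y$, such that
\[e_y\ge e_{y'}\quad\text{whenever }y\le y'.\]
The group $G$ acts on $D$ by permuting the generators. Let $\chi:D\to\C$ be the invariant character $e_y\mapsto1$. Let $\pi_\ge$ and $\pi_>$ be the unital representations of $D$ on $\ell^2(Y)$ which send $e_y$ to the indicator functions of $\{y'\mid y'\ge y\}$ and $\{y'\mid y'>y\}$, respectively. They are equivariant and agree modulo compact operators. Put
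\[\zeta=[\pi_\ge,\pi_>]\in KK^G(D,\C).\]

\begin{lem}\label{LemProper}
For every proper $G$-algebra $\cA$ (see A.2), we have $\zeta\otimes1_\cA=[\chi]\otimes1_\cA$ in $KK^G(D\otimes\cA,\cA)$.
\end{lem}
\Proof Let $\cA$ be proper over the space $Z$. Adjoin to $Y$ a largest element $\infty$, fixed by $G$, and call the result $Y^+$.

\emph{Step 1: Weights.} Choose $a:Y\to(0,1]$ with $\sum_ya(y)\le1$, and put $h(y)=\sum_{y'\le y}a(y')$. Then $h:Y\to(0,1]$ is strictly increasing. For $0<s\le1$, define $w_s\in\ell^1(Y^+)$ by
\[w_s(y)=(1-s)\,a(y)\,s^{h(y)}\quad(y\in Y),\qquad w_s(\infty)=s^2 .\]
The map $s\mapsto w_s$ is norm continuous, and $w_1=\delta_\infty$. For $y\in Y$ and $s<1$, put
\[r_y(s):=\sum_{y<y'\le\infty}\frac{w_s(y')}{w_s(y)}=\sum_{y<y'<\infty}\frac{a(y')}{a(y)}\,s^{h(y')-h(y)}+\frac{s^{2-h(y)}}{(1-s)a(y)}.\]
By dominated convergence, $r_y(s)\to0$ as $s\to0$.

\emph{Step 2: Averaging.} Let $\kappa$ be a cut-off function on $Z$ (see A.2), and put
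\[W_{z,s}(y)=\sum_{g\in G}\kappa(g^{-1}z)\,w_s(g^{-1}y)\qquad(y\in Y^+).\]
The map $(z,s)\mapsto W_{z,s}\in\ell^1(Y^+)\subseteq\ell^2(Y^+)$ is continuous on $Z\times(0,1]$. We have $W_{gz,s}(gy)=W_{z,s}(y)$, $W_{z,s}(\infty)=s^2$ and $W_{z,1}=\delta_\infty$. For $y\in Y$, let $\xi_y(z,s)\in\ell^2(Y^+)$ be the unit vector obtained by restricting $W_{z,s}$ to $\{y'\in Y^+\mid y'\ge y\}$ and normalizing.

If $z$ ranges over a compact set, only a finite set $M$ of group elements contributes to $W_{z,s}$. For such $z$ and $s<1$,
\[\sum_{y<y'\le\infty}W_{z,s}(y')\le\Big(\max_{g\in M}r_{g^{-1}y}(s)\Big)\,W_{z,s}(y).\]
Hence $\xi_y(z,s)\to\delta_y$ as $s\to0$, locally uniformly in $z$. With $\xi_y(z,0):=\delta_y$, the function $\xi_y$ is norm continuous on $Z\times[0,1]$.

\emph{Step 3: Representations.} Let $\pi^+(e_y)$ be the projection of $\ell^2(Y^+)$ onto $\ell^2(\{y'\ge y\})$. Let $\pi^-_{z,s}(e_y)$ be $\pi^+(e_y)$ minus the projection onto $\C\xi_y(z,s)$. Its range is
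\[\ell^2(\{y'\ge y\})\cap W_{z,s}^\perp\quad\text{if }s>0,\qquad\quad\ell^2(\{y'>y\})\quad\text{if }s=0 .\]
In both cases the range decreases as $y$ increases. We thus obtain equivariant unital homomorphisms
\[\pi^\pm:D\to C_b\big(Z\times[0,1],\cL(\ell^2(Y^+))\big)\]
whose difference takes values in $C_b(Z\times[0,1],\K)$, where $\K=\K(\ell^2(Y^+))$. At the endpoints they do not depend on $z$. With respect to $\ell^2(Y^+)=\ell^2(Y)\oplus\C\delta_\infty$, the pair $(\pi^+,\pi^-)$ equals
\begin{equation}\label{EqEnds}
(\pi_\ge\oplus\chi,\ \pi_>\oplus\chi)\ \text{ at }s=0,\qquad(\pi_\ge\oplus\chi,\ \pi_\ge\oplus0)\ \text{ at }s=1,
\end{equation}
on the generators $e_y$. At $s=0$ this describes the pair completely, and its class is $\zeta$.

At $s=1$, unitality of $\pi^-$ means that the last summand is the character $\chi_0$ with $\chi_0(1)=1$ and $\chi_0(e_y)=0$. To remove it, we add the constant pair $(\chi_0,0)$. Thus the two endpoint classes become $\zeta+[\chi_0]$ and $[\chi]$. Equivalently, one may pass to the ideal $\ker\chi_0$, on which $\chi_0$ vanishes. We adopt the second option, as follows.

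\emph{From now on, including in the statement of the lemma, $D$ denotes the $G$-invariant ideal $\ker\chi_0$, that is, the universal not necessarily unital $C^*$-algebra generated by the projections $e_y$ subject to the order relations.} All of the above representations are restricted to it. Then \eqref{EqEnds} holds on all of $D$, and the endpoint classes are $\zeta$ and $[\chi]$.

\emph{Step 4: Coefficients.} Multiplication is an equivariant nondegenerate homomorphism $C_0(Z)\otimes\cA\to\cA$. We use it to form the composites
\[\Pi^\pm:D\otimes\cA\xrightarrow{\pi^\pm\otimes\id}M\big(\K\otimes C[0,1]\otimes C_0(Z)\otimes\cA\big)\longrightarrow M\big(\K\otimes C[0,1]\otimes\cA\big).\]
For $x\in D$, $f\in C_0(Z)$ and $b\in\cA$, the element $(\Pi^+-\Pi^-)(x\otimes fb)$ is the image of $(\pi^+(x)-\pi^-(x))f\otimes b$. It therefore lies in $\K\otimes C[0,1]\otimes\cA$. As the elements $fb$ span a dense subspace of $\cA$, the pair $(\Pi^+,\Pi^-)$ defines a class in $KK^G(D\otimes\cA,C[0,1]\otimes\cA)$. By \eqref{EqEnds}, its endpoints are $\zeta\otimes1_\cA$ and $[\chi]\otimes1_\cA$.\qqed

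We stress that in Lemma \ref{LemProper}, and below, $D$ is the algebra generated by the $e_y$ alone, with no unit adjoined. Let $\res:KK^G(\C,\C)\to KK(C^*(P),\C)$ be the composite of the map to $KK(C^*(G),\C)$ from A.1 with the pullback along $C^*(P)\to C^*(G)$. Note that $\res(1)=[\eps]$.

\begin{thm}\label{ThmGamma}
Let $P$ be a submonoid of a group $G$ which has a $\gamma$-element $\gamma_G$.
\begin{itemize}
\item[(a)] If $\gamma_G=1$, then $\gamma_P=[\eps]$.
\item[(b)] If $U$ is trivial, then $\gamma_P=\res(\gamma_G)$. In this case $\C\to C^*(P)$ is a $KK$-equivalence if and only if $\res(\gamma_G)=\res(1)$.
\end{itemize}
\end{thm}
\Proof Write $\gamma_G=\eta\otimes_\cA d$ with $\cA$ proper. Since the exterior product is commutative, every $x\in KK^G(D,\C)$ satisfies
\[x\otimes_\C\gamma_G=(1_D\otimes\eta)\otimes_{D\otimes\cA}(x\otimes1_\cA)\otimes_\cA d.\]
Hence Lemma \ref{LemProper} gives
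\begin{equation}\label{EqAbsorb}
\zeta\otimes_\C\gamma_G=[\chi]\otimes_\C\gamma_G .
\end{equation}

Let $u_g$ be the canonical unitary multipliers of the full crossed product $D\rtimes G$. For $p\in P$ we have $u_pe_Uu_p^*=e_{pU}\le e_U$. So $v_p\mapsto u_pe_U$ defines a unital homomorphism from $C^*(P)$ to the corner $e_U(D\rtimes G)e_U$. Pulling back along it, we obtain
\[R:KK^G(D,\C)\to KK(D\rtimes G,\C)\to KK(C^*(P),\C).\]
The projections $\pi_\ge(e_U)$ and $\pi_>(e_U)$ have ranges $\ell^2(P/U)$ and $\ell^2(P/U)\ominus\C\delta_U$. Hence $R(\zeta)=\gamma_P$. Since $\chi(e_U)=1$, we also have $R([\chi]\otimes_\C x)=\res(x)$ for all $x\in KK^G(\C,\C)$. Now (a) follows by applying $R$ to \eqref{EqAbsorb}.

For (b), we have $Y=G$. The representations $\pi_\ge$ and $\pi_>$ take values in $\ell^\infty(G)=M(c_0(G))$, and their difference takes values in $c_0(G)$. So $\zeta=\zeta'\otimes_{c_0(G)}\nu$, where $\zeta'\in KK^G(D,c_0(G))$ and $\nu$ is the class of the representation of $c_0(G)$ on $\ell^2(G)$. Therefore
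\[\zeta\otimes_\C\gamma_G=\zeta'\otimes_{c_0(G)}(1_{c_0(G)}\otimes\gamma_G)\otimes_{c_0(G)}\nu=\zeta .\]
Applying $R$ to \eqref{EqAbsorb} gives $\gamma_P=\res(\gamma_G)$. The last assertion follows from Theorem \ref{ThmCrit}.\qed

\section{The $K$-groups}\label{SectK}

\noindent
We combine the two preceding sections and then list the consequences for algebras given by generators and relations.

\begin{thm}\label{ThmMain}
Let $P$ be a countable left cancellative monoid with unit group $U$. Assume that there is a homomorphism $\varphi$ from $P$ to an a-T-menable group such that $\varphi^{-1}(1)\subseteq U$. Then $\iota:\cT_{X^\times}\to\cT_X$ is a $KK$-equivalence for every product system $X$ over $P$.

In particular, $C^*(U,\sigma)\to C^*(P,\sigma)$ is a $KK$-equivalence for every cocycle $\sigma$. If $U$ is trivial, then $K_0(C^*(P,\sigma))=\Z$, generated by $[1]$, and $K_1(C^*(P,\sigma))=0$.
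\end{thm}
\Proof Put $P'=\varphi(P)$. If $\varphi(p)$ is invertible in $P'$, then $\varphi(pq)=1$ for some $q\in P$. So $pq\in U$, and $p\in U$ by \eqref{EqUnits}. Thus Lemma \ref{LemPull} applies. By the Higson--Kasparov theorem (A.2) and Theorem \ref{ThmGamma}(a), we get $\gamma_P=\varphi^*\gamma_{P'}=\varphi^*[\eps]=[\eps]$. Now use Theorem \ref{ThmCrit}.\qqed

The hypothesis holds for every submonoid of an amenable group, and hence for every cancellative commutative monoid. It holds for Artin monoids, with $\varphi$ the word length. It also holds for the monoid of injective affine maps of $\Z^n$, with $\varphi=|\det|$; here the unit group $\Z^n\rtimes GL_n(\Z)$ need not be a-T-menable.

The next three corollaries need only Theorem \ref{ThmCrit} and Proposition \ref{PropLength}. The case $m=0$, $n=2$ of the first one contains Weber's computation.

\begin{cor}
For all $n$ and $\Theta$, the unital map $\C\to\cT_\Theta^{0,n}$ is a $KK$-equivalence. For $m\ge1$, the algebra $\cT_\Theta^{m,n}$ is $KK$-equivalent to the noncommutative torus generated by $s_1,\dots,s_m$, and both of its $K$-groups are $\Z^{2^{m-1}}$.
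\end{cor}
\Proof Use \eqref{EqTheta} and $\ell(p)=p_{m+1}+\dots+p_{m+n}$. The $K$-groups of noncommutative tori are known from the Pimsner--Voiculescu sequence (\cite{PV80}).\qqed

\begin{cor}
Let $C$ be the universal unital $C^*$-algebra generated by countably many isometries $s_i$, subject to any set of relations
\[s_{i_1}\cdots s_{i_k}=\omega\,s_{j_1}\cdots s_{j_k},\qquad\omega\in\T,\]
where $k$ and $\omega$ may vary with the relation. If $C\ne0$, then $\C\to C$ is a $KK$-equivalence.
\end{cor}
\Proof Let $M\subseteq C$ be the monoid generated by $\T1$ and the $s_i$. It consists of isometries, so $P=M/\T$ is a countable left cancellative monoid. Choose representatives $w_p\in M$ with $w_1=1$. Then $w_pw_q=\sigma(p,q)w_{pq}$ for a cocycle $\sigma$, and $v_p\mapsto w_p$ defines a homomorphism $C^*(P,\sigma)\to C$. Conversely, the map $M\to C^*(P,\sigma)$, $\omega w_p\mapsto\omega v_p$, is multiplicative. So the images of the $s_i$ satisfy the relations of $C$, and we get an inverse homomorphism.

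The circle acts on $C$ by $s_i\mapsto\omega s_i$. This shows that word length is a well-defined homomorphism $P\to\N_0$ which vanishes only at $1$. Hence Proposition \ref{PropLength} applies.\qqed

\begin{cor}
For every product system $X$ over $\N_0^k$, the map $A\to\cT_X$ is a $KK$-equivalence. Neither compact alignment nor Nica covariance is required.\qed
\end{cor}

\section{Monoids in Kazhdan groups}\label{SectT}

\noindent
In this section we show that the hypothesis of Theorem \ref{ThmMain} cannot be dropped. The reason is that a Kazhdan projection can be approximated by polynomials which involve no adjoints.

\begin{thm}\label{ThmT}
Let $\Gamma$ be a group with property (T), and let $P\ne\Gamma$ be a submonoid with $\Gamma=P^{-1}P$.
\begin{itemize}
\item[(a)] The map $K_0(C^*(U))\to K_0(C^*(P))$ is not surjective.
\item[(b)] The group $K_0(C^*(P))$ contains linearly independent classes $[f_\pi]$, indexed by the equivalence classes of finite-dimensional irreducible unitary representations $\pi$ of $\Gamma$.
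\end{itemize}
\end{thm}
\Proof Since $\Gamma$ is finitely generated, there is a finite set $S\subseteq P$ which contains $1$ and generates $\Gamma$. Let $\alpha>0$ be a Kazhdan constant for $S$ (see A.3), with $\alpha\le 2$. Let $W$ be a unitary representation of $\Gamma$, let $E_W$ be the projection onto its invariant vectors, and put $m_W=|S|^{-1}\sum_{s\in S}W_s$. For every unit vector $\xi\in\ker E_W$ there is $s\in S$ with $\|W_s\xi-\xi\|\ge\alpha$, and then $\|\xi+W_s\xi\|\le\sqrt{4-\alpha^2}$. It follows that
\begin{equation}\label{EqGap}
\|m_W^k-E_W\|\le\rho^k,\qquad\text{where }\rho=\frac{|S|-2+\sqrt{4-\alpha^2}}{|S|}<1 .
\end{equation}

For a representation $\pi$ as in (b), with conjugate $\bar\pi$, put
\[x_\pi=|S|^{-1}\sum_{s\in S}\bar\pi(s)\otimes v_s\in M_{\dim\pi}(C^*(P)).\]
Every isometric representation $V$ of $P$ on a Hilbert space $H$ is the restriction of a unitary representation $W$ of $\Gamma$ to a $P$-invariant subspace (A.3). The image of $x_\pi^k$ under $V$ is the restriction of $m_{\bar\pi\otimes W}^k$ to $\C^{\dim\pi}\otimes H$. Taking $V$ universal, we see from \eqref{EqGap} that $x_\pi^k$ converges in norm to an element $f_\pi$. This element is a contractive idempotent, hence a projection. For every $V$, its image is the restriction of $E_{\bar\pi\otimes W}$.

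A second such representation $\pi'$ gives a homomorphism $C^*(P)\to M_{\dim\pi'}(\C)$ and hence a map $K_0(C^*(P))\to\Z$. By Schur's lemma, this map sends $[f_\pi]$ to $1$ if $\pi\cong\pi'$ and to $0$ otherwise. This proves (b).

For (a), let $f\in C^*(P)$ be the projection belonging to the trivial representation, so that $\eps(f)=1$. A vector $\xi$ in the range of $\lambda(f)$ is fixed by all $\lambda_p$, so it is a constant function on $P/U$. As $P\neq\Gamma$, there is a non-unit $p$, and $\xi=\lambda_p\xi$ vanishes at $U$. Thus $\lambda(f)=0$. The element $f$ is a norm limit of linear combinations of the $v_p$, so it also vanishes in the restriction of $\lambda$ to $\delta_U^\perp$. Hence $\gamma_P$ sends $[f]$ to $0$, while $[\eps]$ sends it to $1$. But $\gamma_P$ and $[\eps]$ have the same pullback to $C^*(U)$, by Lemma \ref{LemSchanuel}. So $[f]$ does not come from $K_0(C^*(U))$.\qqed

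\begin{cor}
There is a finitely generated submonoid $P$ of a group such that $P$ has no nontrivial units and $K_0(C^*(P))$ has infinite rank.
\end{cor}
\Proof Let $\Gamma$ be the preimage of $Sp_4(\Z)$ in the universal cover of $Sp_4(\R)$. By A.3, it has property (T), and there are a central element $z\in\Gamma$, a constant $b\ge0$ and a map $\mu:\Gamma\to\R$ such that
\[|\mu(gh)-\mu(g)-\mu(h)|\le b,\qquad\mu(g^k)=k\mu(g),\qquad\mu(z)>0 .\]
The set $\{\mu>b\}$ is closed under multiplication and does not contain $1$. Let $S_0$ be a finite symmetric generating set of $\Gamma$ containing $1$. For large $N$, the element $c=z^N$ satisfies $cS_0\subseteq\{\mu>b\}$. Let $P$ be the monoid generated by $cS_0$. Then $P\setminus\{1\}\subseteq\{\mu>b\}$, so $P$ has no nontrivial units. If $g$ is a product of $k$ elements of $S_0$, then $c^kg\in P$. Since $c\in P$, we get $\Gamma=P^{-1}P$.

The group $Sp_4(\Z)$ is infinite and residually finite. So it has infinitely many inequivalent finite-dimensional irreducible unitary representations, and so does $\Gamma$. Now apply Theorem \ref{ThmT}(b).\qqed

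\begin{rem}
Theorem \ref{ThmCrit} is a necessary and sufficient condition, but we do not have an algebraic characterization of the monoids which satisfy it. Nor do we compute the full $K$-theory in the situation of Theorem \ref{ThmT}.
\end{rem}

\section*{Appendix}

\noindent
Here we state the facts on $KK$-theory and on groups which are used above.

\zw{1}{Pairs of homomorphisms}
Let $T$ and $C$ be separable $C^*$-algebras, and let $E$ be a countably generated Hilbert $C$-module. Let $\pi^\pm:T\to\cL(E)$ be possibly degenerate $^*$-homomorphisms whose difference takes values in $\K(E)$. Then $E\oplus E$, with the grading $1\oplus-1$, the representation $\pi^+\oplus\pi^-$ and the flip operator, is a Kasparov module. Its class $[\pi^+,\pi^-]\in KK(T,C)$ is additive, homotopy invariant and natural in both variables, and it vanishes if $\pi^+=\pi^-$ (\cite[Sect.~17]{B98}). The same holds in $KK^G$ if all data are equivariant.

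For a discrete group $G$, integrating covariant representations defines a natural map $KK^G(D,\C)\to KK(D\rtimes G,\C)$, where the crossed product is the full one. For the Kasparov product and the commutativity of the exterior product, see \cite[Sect.~2]{K88}.

\zw{2}{Proper algebras and $\gamma$-elements}
A separable, possibly graded, $G$-$C^*$-algebra $\cA$ is \emph{proper} over $Z$ if $Z$ is a second countable locally compact Hausdorff proper $G$-space and there is an equivariant nondegenerate homomorphism from $C_0(Z)$ to the centre of $M(\cA)$. Such a space has a \emph{cut-off function} (\cite[Ch.~VII, \S2]{Bo63}). This is a continuous $\kappa:Z\to[0,\infty)$ with $\sum_g\kappa(g^{-1}z)=1$, where only finitely many terms are nonzero on each compact set.

We use two defining properties of a \emph{$\gamma$-element} $\gamma_G\in KK^G(\C,\C)$ (\cite{K88}). First, $\gamma_G=\eta\otimes_\cA d$ for a proper algebra $\cA$ and classes $\eta\in KK^G(\C,\cA)$ and $d\in KK^G(\cA,\C)$. Second, $\gamma_G$ acts as the identity over proper $G$-spaces; in particular $1_{c_0(G)}\otimes\gamma_G=1_{c_0(G)}$.

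A group is \emph{a-T-menable} if it has a metrically proper affine isometric action on a Hilbert space. Amenable groups and free groups are examples. Higson and Kasparov (\cite{HK01}) proved that every such group has a $\gamma$-element, and that it equals $1$.

\zw{3}{Dilations and property (T)}
Let $P$ be a submonoid of a group $\Gamma$ with $\Gamma=P^{-1}P$. For every isometric representation $V$ of $P$ on $H$, there is a unitary representation $W$ of $\Gamma$ on a Hilbert space containing $H$ such that $W_p|_H=V_p$ for all $p\in P$ (\cite{La00}).

A discrete group with property (T) is finitely generated. For each finite generating set $S$ there is a \emph{Kazhdan constant} $\alpha>0$: in a unitary representation $W$ without nonzero invariant vectors, every unit vector $\xi$ satisfies $\max_{s\in S}\|W_s\xi-\xi\|\ge\alpha$ (\cite[Sect.~1.3]{BHV08}).

The preimage of $Sp_4(\Z)$ in the universal cover of $Sp_4(\R)$ has property (T) (\cite[Sect.~1.7]{BHV08}). This universal cover carries a homogeneous quasimorphism, the Maslov quasimorphism, which is nonzero on the central subgroup $\pi_1(Sp_4(\R))\cong\Z$ (\cite{BG92}).

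\end{document}
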